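\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\usepackage{mathpazo}
\begin{document}

\title{Inverses of gamma functions from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pedersen proved that the inverse of Euler's gamma function between two consecutive critical points extends, up to a sign in the variable, to a Pick function, and he found its integral representation. A short proof is given here. It uses only the Weierstra\ss\ product and basic complex analysis, and it rests on a lower bound for a difference quotient of $\log\Gamma$. The same argument proves his theorem on entire functions of genus 2, under weaker hypotheses.
\end{abstract}

\section{Introduction}
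The gamma function has one critical point $x_0$ in $(0,\infty)$ and one critical point $x_k$ in each interval $(-k,-k+1)$, $k\geq 1$. Uchiyama \cite{u} proved that its inverse on $(x_0,\infty)$ extends to a Pick function, that is, to a holomorphic function with non-negative imaginary part in the upper half plane $\mathbb C_+$. He asked what happens on $(0,x_0)$. Pedersen \cite{p} answered this by treating all the intervals $(x_{k+1},x_k)$. His main result, \cite[Theorems 4.3 and 4.6]{p}, says that the inverse of $(-1)^{k+1}\Gamma$ on such an interval extends to a Pick function of the form
$$
g_k(w)=\int_{I_k}\frac{d_k(t)}{t-w}\,dt-k,\qquad I_k=\bigl[-|\Gamma(x_k)|,\,|\Gamma(x_{k+1})|\bigr],
$$
where $d_k(t)=\Im g_k(t+i0)/\pi$.

The proof in \cite{p} has three main ingredients. The image of $\mathbb C_+$ under $\log\Gamma$ is obtained from the representation of Laguerre--P\'olya functions by conformal maps onto comb domains; see Eremenko and Yuditskii \cite{ey}. Nevanlinna's representation of Pick functions and Stieltjes inversion then give the formula up to a point mass at the origin. Finally, this mass is excluded by a study of $\arg\Gamma$ combined with Stirling's formula, with a remainder estimate valid up to the negative axis. The lecture notes \cite{notes} use the same construction of $g_k$. A more elementary proof of the first ingredient appears in the last section of \cite{rims}. We know that proof only from its announcement in the introduction of \cite{rims}, so we cannot compare it in detail with Section \ref{sec:log} below.

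Our purpose is to show that all three ingredients can be replaced by the inequality
\begin{equation}
\label{eq:key}
|z-z_0|\leq 3\,|\log\Gamma(z)-\log\Gamma(z_0)|,\qquad z\in\mathbb C_+,\quad z_0=2+4i,
\end{equation}
whose proof takes a few lines. It is used twice. It shows that bounded sets have bounded preimages, so that the image of $\log\Gamma$ is found by connectedness. It also shows that $g_k$ grows at most logarithmically at the origin, so that the contour in Cauchy's formula can be shrunk onto $I_k$. No representing measure has to be analysed, and odd and even $k$ are treated together.

The inequality is proved in Section \ref{sec:log}, the inverses are constructed in Section \ref{sec:inv}, and the main result is Theorem \ref{thm:main} in Section \ref{sec:int}. In Section \ref{sec:genus} the method is applied to the other theorem of \cite{p}, which concerns entire functions of genus 2 such as the $G$-function of Barnes.

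The definition of $g_k$, and its continuation across the cut, are taken from \cite{p}. We also use the classical identity
\begin{equation}
\label{eq:mean}
\frac{h(z_2)-h(z_1)}{z_2-z_1}=\int_0^1h'\bigl(z_1+s(z_2-z_1)\bigr)\,ds
\end{equation}
for a holomorphic function $h$ in a convex domain. It shows that $h$ is one-to-one if $\Im h'>0$. This is the criterion of Noshiro \cite{n} and Warschawski \cite{w}, used also in \cite[Lemma 1]{ey} and \cite[Lemma 5.1]{p}. What we add is the observation that the same identity gives \eqref{eq:key}, and that no other growth estimate is needed.

\section{An inequality for $\log\Gamma$}
\label{sec:log}
We write $L$ for the branch of $\log\Gamma$ given by the Weierstra\ss\ product,
\begin{equation}
\label{eq:L}
L(z)=-\gamma z-\log z-\sum_{n=1}^{\infty}\left(\log\left(1+\frac zn\right)-\frac zn\right),
\end{equation}
all arguments being taken in $[0,\pi]$. It is holomorphic in $\mathbb C_+$ and continuous in $(\mathbb C_+\cup\mathbb R)\setminus\{0,-1,-2,\ldots\}$. Its derivative is
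\begin{equation}
\label{eq:psi}
\psi(z)=-\gamma+\sum_{n=0}^{\infty}\left(\frac1{n+1}-\frac1{n+z}\right).
\end{equation}

\begin{lemma}
\label{lemma:key}
The function $L$ is one-to-one in $\mathbb C_+$ and satisfies \eqref{eq:key}.
\end{lemma}
{\it Proof.} For $y>0$ we have
$$
\Im\psi(x+iy)=\sum_{n=0}^{\infty}\frac{y}{(n+x)^2+y^2}>0,
$$
so $L$ is one-to-one by \eqref{eq:mean}. By the same identity, it remains to show that the mean value $q$ of $\psi$ on the segment from $z_0=2+4i$ to $z$ satisfies $|q|\geq1/3$.

If $\Re z\geq2$, then $|n+\zeta|\geq n+2$ for all $\zeta$ on the segment, and \eqref{eq:psi} gives $\Re q\geq\psi(2)=1-\gamma>1/3$.

If $\Re z<2$, then the points $x+iy$ on the first half of the segment have $x\leq2$ and $y\geq2$. Each interval $(m-1,m]$, $m=2,3,\ldots$, then contains one of the numbers $n+x$, $n\geq0$, and hence
$$
\Im\psi(x+iy)\geq\sum_{m=2}^{\infty}\frac{y}{m^2+y^2}\geq\int_2^{\infty}\frac{y\,ds}{s^2+y^2}=\arctan\frac y2\geq\frac\pi4.
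$$
As $\Im\psi>0$ on the second half, $\Im q\geq\pi/8>1/3$.\hfill$\Box$

\medskip
On the real line, \eqref{eq:L} reads $L(x)=\log|\Gamma(x)|-ij\pi$, where $j=0$ on $(0,\infty)$ and $j\geq1$ on $(-j,-j+1)$. By \eqref{eq:psi}, $\psi$ increases strictly from $-\infty$ to $\infty$ on each of these intervals. Its only zero there is $x_j$, and this is the minimum point of $|\Gamma|$. Thus $L$ sends no real point into
$$
\mathcal V=\mathbb C\setminus\bigcup_{j=0}^{\infty}\bigl\{s-ij\pi\ \big|\ s\geq\log|\Gamma(x_j)|\bigr\}.
$$
This set is open, connected and dense in $\mathbb C$.

\begin{prop}
\label{prop:onto}
The image $L(\mathbb C_+)$ contains $\mathcal V$.
\end{prop}
{\it Proof.} Since $L(\mathbb C_+)$ is open, $\mathcal V\cap L(\mathbb C_+)$ is open and non-empty. It suffices to show that it is closed in $\mathcal V$. Let $z_n\in\mathbb C_+$ and $L(z_n)\to\zeta\in\mathcal V$. By \eqref{eq:key} the sequence $z_1,z_2,\ldots$ is bounded, so it has a limit point $z$. This is not a pole of $\Gamma$, because $\Gamma(z_n)\to e^{\zeta}$. Hence $L(z)=\zeta$, and $z$ is not real because $\zeta\in\mathcal V$.\hfill$\Box$

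\section{The inverse functions}
\label{sec:inv}
Fix $k\geq0$ and put
$$
f_k=(-1)^{k+1}\Gamma,\qquad \theta_k=\Im L+(k+1)\pi,\qquad J_k=(x_{k+1},x_k).
$$
In $\mathbb C_+$ we have $f_k=\exp(L+i(k+1)\pi)$, so $\theta_k$ is an argument of $f_k$. The strip $-(k+1)\pi<\Im\zeta<-k\pi$ lies in $\mathcal V$. By Lemma \ref{lemma:key} and Proposition \ref{prop:onto}, $f_k$ therefore maps
$$
\mathcal D_k=\{z\in\mathbb C_+\mid 0<\theta_k(z)<\pi\}
$$
bijectively onto $\mathbb C_+$. The inverse is the Pick function
\begin{equation}
\label{eq:g}
g_k(w)=L^{-1}\bigl(\log w-i(k+1)\pi\bigr),\qquad w\in\mathbb C_+.
\end{equation}
We next connect $g_k$ with the real inverse. Below, $\widehat{\mathbb C}$ is the Riemann sphere and $A^*$ is the mirror image of a set $A$ in the real axis.

\begin{prop}
\label{prop:extend}
The function $g_k$ extends to a univalent holomorphic function in $\widehat{\mathbb C}\setminus I_k$, with $g_k(\overline w)=\overline{g_k(w)}$ and $g_k(\infty)=-k$. On $\mathbb R\setminus I_k$ the extension is the inverse of the restriction of $f_k$ to $J_k\setminus\{-k\}$.
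\end{prop}
{\it Proof.} The entire function $F=-1/f_k=(-1)^k/\Gamma$ has $F(-k)=0$ and $F'(-k)=k!$, and $F'=-\psi F$ has no zero in $J_k\setminus\{-k\}$. So $F'>0$ on $J_k$, and $F$ increases there from $-1/|\Gamma(x_{k+1})|$ to $1/|\Gamma(x_k)|$. Hence $f_k$ maps $J_k$ bijectively onto $(\mathbb R\cup\{\infty\})\setminus I_k$. By symmetry, it follows that
$$
f_k:\ \mathcal D_k\cup J_k\cup\mathcal D_k^*\longrightarrow\widehat{\mathbb C}\setminus I_k
$$
is a bijection. A one-to-one meromorphic function on an open subset of $\mathbb C$ has a holomorphic inverse, so we need only check that the set on the left is open. This amounts to showing that all $z\in\mathbb C_+$ near a given $x\in J_k$ belong to $\mathcal D_k$.

Since $F'(x)>0$, such $z$ satisfy $\Im F(z)>0$, that is, $\sin\theta_k(z)>0$. As $z\to x$ in $\mathbb C_+$, $\arg(z+n)$ tends to $\pi$ for $0\leq n<k$ and to $0$ for $n>k$. The locally uniformly convergent series \eqref{eq:L} thus gives
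$$
\theta_k(z)=\pi-\arg(z+k)+o(1).
$$
So $-\pi<\theta_k(z)<2\pi$ near $x$, and the sign of the sine forces $0<\theta_k(z)<\pi$.\hfill$\Box$

\begin{rem}
Uchiyama's theorem is the case $k=-1$ of this construction, with $J_{-1}=(x_0,\infty)$. Here the openness is immediate, since $L$ is real and $L'>0$ on $J_{-1}$.
\end{rem}

\section{The integral formula}
\label{sec:int}
Taking $z=g_k(w)$ in \eqref{eq:key} and using \eqref{eq:g}, we get
\begin{equation}
\label{eq:growth}
|g_k(w)|\leq C_k+3\bigl|\log|w|\bigr|,
\end{equation}
where $C_k=|z_0|+3|L(z_0)|+3(k+1)\pi$. By symmetry and continuity this holds for all $w\in\mathbb C\setminus I_k$.

\begin{thm}[Pedersen]
\label{thm:main}
Let $k\geq0$. On the interior of $I_k$ with the origin removed, the limit $d_k(t)=\frac1\pi\Im g_k(t+i0)$ exists and is positive and real analytic. It is integrable over $I_k$, and
$$
g_k(w)=\int_{I_k}\frac{d_k(t)}{t-w}\,dt-k,\qquad w\in\mathbb C\setminus I_k.
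$$
\end{thm}
{\it Proof.} Let $t\neq0$ be an interior point of $I_k$. As $w\to t$ in $\mathbb C_+$, the point $\log w-i(k+1)\pi$ tends to $\log t-i(k+1)\pi$ if $0<t<|\Gamma(x_{k+1})|$, and to $\log|t|-ik\pi$ if $-|\Gamma(x_k)|<t<0$. Both limits lie in $\mathcal V$, where $L^{-1}$ is holomorphic with values in $\mathbb C_+$. By \eqref{eq:g} this proves the first assertion, and integrability follows from \eqref{eq:growth}.

Now fix $w\in\mathbb C\setminus I_k$. Let $\kappa_\varepsilon$ be the curve of points at distance $\varepsilon<1$ from $I_k$, oriented clockwise. It consists of the segments $I_k\pm i\varepsilon$ and two half circles. The function $g_k+k$ is holomorphic in $\widehat{\mathbb C}\setminus I_k$ and vanishes at $\infty$, so for small $\varepsilon$ Cauchy's formula gives
$$
g_k(w)+k=\frac1{2\pi i}\int_{\kappa_\varepsilon}\frac{g_k(\zeta)+k}{\zeta-w}\,d\zeta.
$$
Let $\varepsilon\to0$. The end points of $I_k$ are non-zero, so by \eqref{eq:growth} the half circles contribute $O(\varepsilon)$. On the segments, \eqref{eq:growth} provides the integrable majorant
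$$
|g_k(t\pm i\varepsilon)|\leq C_k+3\bigl|\log|t|\bigr|+3\log(1+|t|).
$$
By dominated convergence,
$$
g_k(w)+k=\frac1{2\pi i}\int_{I_k}\frac{g_k(t+i0)-\overline{g_k(t+i0)}}{t-w}\,dt=\int_{I_k}\frac{d_k(t)}{t-w}\,dt,
$$
as asserted.\hfill$\Box$

\medskip
The sign of $\Gamma(x_k)$ is $(-1)^k$. Thus $I_k=[\Gamma(x_k),\Gamma(x_{k+1})]$ for odd $k$ and $I_k=[-\Gamma(x_k),-\Gamma(x_{k+1})]$ for even $k$, and these two cases are Theorems 4.3 and 4.6 of \cite{p}. For even $k$ the inverse of $\Gamma$ itself is $g_k(-w)$. In particular, $k=0$ gives Pedersen's answer to Uchiyama's question.

\begin{cor}
The inverse of $\Gamma:(0,x_0)\to(\Gamma(x_0),\infty)$ has the holomorphic extension
$$
w\mapsto\int_{\Gamma(x_1)}^{\Gamma(x_0)}\frac{d_0(-t)}{w-t}\,dt,\qquad w\in\mathbb C\setminus[\Gamma(x_1),\Gamma(x_0)],
$$
which maps the upper half plane into the lower one.
\end{cor}

\section{Functions of genus 2}
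\label{sec:genus}
Consider an entire function
\begin{equation}
\label{eq:f}
f(z)=z^re^{az^2+bz}\prod_{n=1}^{\infty}\left(1+\frac z{\lambda_n}\right)e^{-z/\lambda_n+z^2/(2\lambda_n^2)},
\end{equation}
with an integer $r\geq0$, real $a$ and $b$, and positive $\lambda_n$ such that $\sum\lambda_n^{-3}<\infty$. The next theorem contains \cite[Theorem 5.4]{p}, where it is also assumed that $r>0$ and $\sum\lambda_n^{-2}=\infty$. The comparison of $\Im(\log f)'$ with $(\log f)''$ that starts our proof comes from \cite[Lemma 5.1]{p}. The analogue of \eqref{eq:key} then takes the place of the zero counting estimates and the argument principle used in \cite{p}.

\begin{thm}
\label{thm:genus}
Suppose that the function \eqref{eq:f} has a local minimum at $\beta>0$. Then $f$ maps $(\beta,\infty)$ increasingly onto $(f(\beta),\infty)$, and the inverse extends to a univalent Pick function $g$ in $\mathbb C\setminus(-\infty,f(\beta)]$. Moreover, $|g(w)|\leq C\bigl(1+\bigl|\log|w|\bigr|\bigr)$ for some constant $C$.
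\end{thm}
{\it Proof.} Define $\Lambda=\log f$ for $\Re z>0$ by taking principal logarithms of $z$ and $1+z/\lambda_n$ in \eqref{eq:f}, and put
$$
H(z)=2a-\frac r{|z|^2}+\sum_{n=1}^{\infty}\left(\frac1{\lambda_n^2}-\frac1{|z+\lambda_n|^2}\right).
$$
Termwise differentiation gives $\Im\Lambda'(x+iy)=yH(x+iy)$ and $\Lambda''(x)=H(x)$. At the minimum, $\Lambda'(\beta)=0$ and $H(\beta)\geq0$. For $\Re z\geq\beta$ no term of $H(z)$ is smaller than the corresponding term of $H(\beta)$, so
$$
H(z)\geq\frac1{(\beta+\lambda_1)^2}-\frac1{|z+\lambda_1|^2}.
$$
Hence $\Lambda''>0$ and $\Lambda'>0$ on $(\beta,\infty)$, which gives the first assertion. Furthermore, in the quadrant $Q=\{x+iy\mid x>\beta,\ y>0\}$ we have $\Im\Lambda'>0$, and there is $c>0$ such that $\Im\Lambda'\geq c$ when $y\geq1$. Put $z_1=\beta+1+2i$. The first half of any segment in $Q$ starting at $z_1$ has $y\geq1$. By \eqref{eq:mean}, $\Lambda$ is therefore one-to-one in $Q$ and
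\begin{equation}
\label{eq:key2}
|z-z_1|\leq\frac2c\,|\Lambda(z)-\Lambda(z_1)|,\qquad z\in Q.
\end{equation}

No boundary point of $Q$ is mapped into $\mathbb C_+$. Indeed, $\Lambda$ is real on $[\beta,\infty)$, and the inequality $\arctan s\leq s$, applied to the argument of each logarithm, gives
$$
\Im\Lambda(\beta+iy)\leq y\Lambda'(\beta)=0,\qquad y\geq0.
$$
On the other hand, since $\Lambda'(x)>0$ for $x>\beta$, all points of $Q$ near such an $x$ lie in
$$
\mathcal D=\{z\in Q\mid 0<\Im\Lambda(z)<\pi\}.
$$
The open set $\mathbb C_+\cap\Lambda(Q)$ is thus non-empty. It is also closed in $\mathbb C_+$: if the images of a sequence in $Q$ converge in $\mathbb C_+$, then the sequence has a limit point by \eqref{eq:key2}, and this point is not on the boundary of $Q$. Hence $\mathbb C_+\subseteq\Lambda(Q)$, and $f=e^\Lambda$ maps $\mathcal D$ bijectively onto $\mathbb C_+$.

It follows that $f$ maps the open set $\mathcal D\cup(\beta,\infty)\cup\mathcal D^*$ bijectively onto $\mathbb C\setminus(-\infty,f(\beta)]$. The inverse is the required function $g$. Since $\Lambda(g(w))=\log w$, the bound follows from \eqref{eq:key2} for $w\in\mathbb C_+$, and by symmetry and continuity for the remaining $w$.\hfill$\Box$

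\begin{rem}
The integral representation of $g$ in \cite[Proposition 5.7]{p} allows for a point mass at $w=0$. This mass equals $\lim_{y\to0+}y\,\Im g(iy)$, so the bound in Theorem \ref{thm:genus} shows that it is always zero.
\end{rem}

\begin{thebibliography}{9}

\bibitem{ey} A.~Eremenko and P.~Yuditskii, Comb functions, Contemp.\ Math.\ {\bf 578} (2012), 99--118. Numbering as in arXiv:1109.1464.

\bibitem{n} K.~Noshiro, On the theory of schlicht functions, J.\ Fac.\ Sci.\ Hokkaido Imp.\ Univ.\ Ser.\ I {\bf 2} (1934), 129--155.

\bibitem{p} H.~L.~Pedersen, Inverses of gamma functions, Constr.\ Approx.\ {\bf 41} (2015), 251--267. Statements and numbering as in arXiv:1309.2167.

\bibitem{rims} H.~L.~Pedersen, Pick functions as a tool in the theory of special functions, RIMS K\^oky\^uroku {\bf 1893} (2014).

\bibitem{notes} H.~L.~Pedersen, Special functions from a complex viewpoint, lecture notes, arXiv:2502.04962.

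\bibitem{u} M.~Uchiyama, The principal inverse of the gamma function, Proc.\ Amer.\ Math.\ Soc.\ {\bf 140} (2012), 1343--1348.

\bibitem{w} S.~E.~Warschawski, On the higher derivatives at the boundary in conformal mapping, Trans.\ Amer.\ Math.\ Soc.\ {\bf 38} (1935), 310--340.

\end{thebibliography}

\end{document}
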